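# Dimension-Free Coresets for the Nearest-Neighbor Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearest-neighbor condensation replaces a set of $n$ labeled points by a small set of prototypes that yields the same classification. The known size guarantees grow exponentially with the dimension, and the algorithms behind them may keep all $n$ points even when two prototypes suffice.

We remove this dependence by allowing prototypes outside the training set. Suppose that some unknown set of $k$ prototypes classifies the training points with relative margin $\alpha$. In time polynomial in $n$, $d$ and $1/\alpha$, we compute $k^{\tilde O(1/\alpha^2)}$ prototypes that classify every training point correctly. The bound is independent of $n$, of the dimension $d$, and of the spread. With one extra coordinate, almost all of the margin can be retained. The method also handles arbitrary query points. For two classes and fixed $\xi$, it gives an $\varepsilon$-coreset with Steiner points whose size is polynomial in that of the smallest $(\xi,\varepsilon)$-coreset.

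Two conditional lower bounds complement these results. Under the Dense versus Random conjecture, no such guarantee is possible with subsets of the training set, even for constant margin. Under subexponential LWE, the exponent must grow polynomially with $1/\alpha$.

## 1 Introduction

Let $P\subset\mathbb R^d$ be a *training set* of $n$ labeled points. The *nearest-neighbor rule* gives a query point the label of the closest training point. It requires storing and searching all of $P$, and *condensation* [12] asks for a small set of *prototypes* that can be used instead.

Flores-Velazco and Mount [7] introduced *coresets* for this rule. These are subsets that answer every query with the label of an $\varepsilon$-approximate nearest neighbor in $P$. Their coresets have size $O(\kappa\log\frac1\gamma\,(1/\varepsilon)^{\mathrm{ddim}+1})$. Here $\kappa$ counts the points that are the closest differently labeled point of some training point, $\gamma$ is the smallest distance between classes relative to the diameter, and ddim is the doubling dimension.

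This bound says little in high dimensions, and it can be far from the optimum. Consider the points $\pm e_0$ and $\pm e_0+2e_i$ for $1\le i<d$, labeled by the sign of the first coordinate. The two prototypes $\pm e_0$ reproduce the nearest-neighbor rule exactly, with a margin of more than 40% on the training points. Yet $\kappa=n$, and the coreset of [7] is all of $P$.

This paper shows that whenever a small set of prototypes with a margin exists, a set that is only polynomially larger can be found efficiently, in any dimension.

**Preliminaries.** The points of $P$ are distinct and carry at least two labels. Points with different labels are *enemies*. A *prototype set* is a finite set $R$ of labeled points, which need not belong to $P$. We sometimes let $R$ lie in $\mathbb R^{d+1}$. In that case we identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}$ and call the last coordinate of a prototype its *height*.

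For a labeled point $x$, let $a_R(x)$ be its distance to the closest prototype with its own label, and $b_R(x)$ its distance to the closest enemy prototype. Write $s(x)=b_P(x)$. We say that $R$ has *margin* $\alpha\ge0$ on a labeled set $Q$ if
$$a_R(x)<b_R(x)\quad\text{and}\quad(1+\alpha)\,a_R(x)\le b_R(x)\qquad\text{for all }x\in Q.$$
Margin $0$ means that every point of $Q$ is classified correctly. For $Q=P$, this is called *consistency*.

Fix $0<\alpha\le1$. We consider two query sets. Each has the form $Q=\bigcup_{p\in P}K_p$, where the points of $K_p$ carry the label of $p$.

* *The training set*, $Q=P$. Here $K_p=\{p\}$.
* *The queries of chromatic density at least $\varepsilon$*, $Q=Q_\varepsilon$, for $\alpha\le\varepsilon\le1$. Here
$$K_p=\{x\in\mathbb R^d:(1+\varepsilon)|x-p|\le|x-p'|\text{ for every enemy }p'\in P\text{ of }p\}.$$
This is an intersection of balls, and hence convex.

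In both cases $P\subseteq Q$, and $P$ has margin $\alpha$ on $Q$. Let $\mathrm{OPT}_\alpha(Q)$ be the smallest size of a prototype set in $\mathbb R^d$ with margin $\alpha$ on $Q$. It lies between $2$ and $n$, and is at most the size of any subset of $P$ with that margin.

Following [7], a set $R\subseteq P$ is a *$(\xi,\varepsilon)$-coreset* if, for every query, each of its $\xi$-approximate nearest neighbors in $R$ has the label of some $\varepsilon$-approximate nearest neighbor in $P$. For $\xi=0$ this is an *$\varepsilon$-coreset*. We call it a *Steiner* coreset if $R\subseteq P$ is not required.

The running times of our algorithms count arithmetic operations on real numbers, including root extraction and Gaussian sampling.

**Related Work.** Finding a smallest consistent subset is NP-hard [23]. Gottlieb, Kontorovich and Nisnevitch [9] proved hardness of approximation, and gave a net-based algorithm whose bound is exponential in the doubling dimension. The bounds of [7] have the same dependence. Weighted prototypes are studied in [10], where the algorithm is a greedy heuristic.

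Prototypes outside the training set go back to Chang [3] and to learning vector quantization [16]; see [22] for a survey. Crammer et al. [6] proved margin-based generalization bounds for such classifiers. The usual training objectives are not convex. We know of no earlier polynomial-time algorithm that produces consistent prototypes, in arbitrary dimension, with a size bound depending only on the optimum and the margin.

The closest results concern learning with a margin. Arriaga and Vempala [1] used random projections to learn such concepts. Klivans and Servedio [14] learn intersections of halfspaces by polynomial threshold functions; see Patel and Vempala [20] for recent bounds. Gottlieb et al. [8] separate two classes by $O(k\log n)$ halfspaces, in time $n^{\tilde O(1/\alpha^2)}$, if a polyhedron with $k$ facets and margin $\alpha$ separates them in the unit ball. Their algorithm is a greedy set cover, which works because the halfspaces can be chosen independently. Prototypes cannot be, since each new one may capture points of other classes.

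One random projection does give a nearest-neighbor classifier that is correct on *most* points. Making it correct on all points requires dimension about $\alpha^{-2}\log n$, where the size bound exceeds $n$. A majority vote over many projections is correct everywhere, but is not a nearest-neighbor rule.

Our construction borrows three known ideas: bucketing points after a random projection [13], making a piecewise linear model convex by fixing its gates at random (as is done for ReLU networks [17]), and the relaxation method behind the perceptron [19]. The LWE reduction is in the spirit of Klivans and Sherstov [15].

**Contributions.** The main result is the following.

**Theorem 1.** *Let $Q$ be $P$ or $Q_\varepsilon$, and let $k=\mathrm{OPT}_\alpha(Q)$. There is a randomized algorithm, running in time polynomial in $n$, $d$ and $1/\alpha$, that returns prototypes in $\mathbb R^d$ classifying every point of $Q$ correctly. With high probability their number is $k^{O(\alpha^{-2}\log^2(2/\alpha))}$.*

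The algorithm is not given $k$. The constants are absolute, and in particular do not depend on the number of classes. The prototypes of Theorem 1 may have a very small margin. One extra coordinate avoids this on the training set.

**Theorem 2.** *Let $0<\delta\le\alpha\le1$ and $k=\mathrm{OPT}_\alpha(P)$. There is a randomized algorithm, running in time polynomial in $n$, $d$ and $1/\delta$, that returns prototypes in $\mathbb R^{d+1}$ with margin $\alpha-\delta$ on $P$. With high probability their number is $k^{O(\delta^{-2}\log^2(2/\delta))}$.*

**Corollary 3.** *Suppose that $P$ has two classes, let $0<\xi<\varepsilon\le1$, and let $k$ be the size of its smallest $(\xi,\varepsilon)$-coreset. A Steiner $\varepsilon$-coreset, of size $k^{O(\xi^{-2}\log^2(2/\xi))}$ with high probability, can be computed in time polynomial in $n$, $d$ and $1/\xi$.*

The main steps and complementary results are these.

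* We hash each query to many cells and give each cell one prototype. Requiring the *average* squared distance from a query to its own prototypes to be below its squared distance to each enemy prototype is a convex condition. We prove that it can be satisfied, and that a small sample of any solution suffices (Section 2).
* We solve this convex system by perceptron steps, even when it has infinitely many constraints (Sections 3.2 and 3.3).
* Under the Dense versus Random conjecture, subsets of $P$ cannot achieve any polynomial in the optimum (Theorem 9). Under subexponential LWE, the exponent must be $\alpha^{-\Omega(1)}$ (Theorem 10).

We do not determine the best power of $1/\alpha$ in the exponent. With three or more classes, Theorem 1 covers all of $Q_\varepsilon$ but gives no guarantee for queries of lower chromatic density.

## 2 Coreset Characterization

Let $C$ be a smallest prototype set with margin $\alpha$ on $Q$, and let $k\ge|C|$. The set $C$ is used only in the analysis. Write $a=a_C$ and $b=b_C$, and let $c(x)$ be a prototype of $C$ nearest to $x$. A point that lies in several sets $K_p$ is treated as a separate query for each of them.

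### 2.1 Anchors and Scales

The distances $b(x)$ may range over many scales. We first show that they can be estimated from $P$ alone.

**Lemma 4.** *If $R$ has margin $\alpha$ on $Q$ and $x,y\in Q$ are enemies, then $a_R(x),a_R(y)\le|x-y|/\alpha$. Moreover, every $x\in Q$ satisfies*
$$a(x)\le s(x)/\alpha\qquad\text{and}\qquad b(x)\ge\alpha^2s(x)/6.$$

*Proof.* Assume $a_R(x)\ge a_R(y)$. Then $(1+\alpha)a_R(x)\le b_R(x)\le|x-y|+a_R(x)$, which is the first claim. Taking $R=C$ and $y$ the nearest enemy of $x$ in $P$ gives $a(x)\le s(x)/\alpha$.

Let $c\in C$ be the enemy prototype nearest to $x$. By minimality of $C$, it is a nearest prototype of some $y\in Q$, and $y$ is an enemy of $x$. Thus
$$(1+\alpha)a(y)\le|y-c(x)|\le a(y)+b(x)+a(x).$$
So $a(y)\le2b(x)/\alpha$ and $|x-y|\le3b(x)/\alpha$. By the first claim with $R=P$, a training point with the label of $y$ lies within $|x-y|/\alpha$ of $y$. Hence $s(x)\le2|x-y|/\alpha\le6b(x)/\alpha^2$. ∎

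Scan $P$ in decreasing order of $s$. If an earlier *anchor* with the label of $p$ lies within distance $4s(p)/\alpha^2$ of $p$, assign $p$ to it. Otherwise make $p$ an anchor, assigned to itself. A query in $K_p$ is assigned to the anchor of $p$. The *radius* of an anchor $o$ is $r_o=5s(o)/\alpha^2$.

**Lemma 5.** *There are at most $k$ anchors. With $\theta=\alpha^7/900$, every query $x$ with anchor $o$ satisfies*
$$|x-o|\le r_o,\qquad a(x)\le r_o,\qquad b(x)\ge\theta r_o.\tag{1}$$

*Proof.* Suppose that two anchors $o$ and $p$, with $o$ scanned first, have the same nearest prototype $c$. They then have the same label. Let $y\in P$ be the nearest enemy of $p$. Lemma 4 gives $a(p),a(y)\le s(p)/\alpha$, so $|c-c(y)|\le3s(p)/\alpha$. From $(1+\alpha)a(o)\le a(o)+|c-c(y)|$ we get $a(o)\le3s(p)/\alpha^2$. Therefore $|p-o|\le4s(p)/\alpha^2$, and $p$ would not have become an anchor. This bounds the number of anchors.

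Now let $x\in K_p$, where $p$ has anchor $o$. Since $s(p)\le s(o)\le s(p)+|p-o|$,
$$\alpha^4r_o/25\le s(p)\le\alpha^2r_o/5.\tag{2}$$
We also have $(1+\alpha)|x-p|\le s(x)$ and $|s(x)-s(p)|\le|x-p|$. These imply
$$|x-p|\le s(p)/\alpha\qquad\text{and}\qquad s(p)/2\le s(x)\le2s(p)/\alpha.\tag{3}$$
Hence $|x-o|\le5s(p)/\alpha^2\le r_o$. Lemma 4 gives $a(x)\le2s(p)/\alpha^2\le r_o$ and $b(x)\ge\alpha^2s(p)/12\ge\alpha^6r_o/300$. ∎

The rest of this section uses only the following facts: $C$ has at most $k$ points and margin $\alpha$, there are at most $k$ anchors, each anchor is a query assigned to itself, each query has the label of its anchor, and (1) holds. When a query $x$ is understood, $o$ denotes its anchor and $r=r_o$.

### 2.2 A Convex Condition for Correct Classification

Fix $0<\delta\le\alpha$, and put
$$\lambda=(1+\alpha-\delta)^2,\qquad\eta=\frac{\delta}{128},\qquad\rho=\eta\theta,\qquad\tau=\eta\theta^2,\qquad\varphi=\frac{\tau}{9(k+1)},\qquad m=\Big\lceil\frac{8}{\eta^{2}}\ln\frac4\varphi\Big\rceil.$$
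A linear map $G$ *distorts* a vector $v$ if $\big||Gv|-|v|\big|>\eta|v|$. We call maps $G_1,\dots,G_T:\mathbb R^d\to\mathbb R^m$ *reliable* if every $v\in\mathbb R^d$ is distorted by at most $\varphi T$ of them.

**Lemma 6.** *For a suitable $T=(d/\varphi)^{O(1)}$, independent matrices with independent $N(0,1/m)$ entries are reliable with probability at least $3/4$.*

*Proof.* A fixed $v$ is distorted with probability at most $2e^{-m\eta^2/8}\le\varphi/2$, by the Johnson–Lindenstrauss estimate (see [18]). The set of maps $G$ that distort $v$ is a union of two halfspaces in the entries of $G^{\mathsf T}G$. As $v$ varies, these sets therefore have VC-dimension $O(d^2)$. By the Vapnik–Chervonenkis theorem [18], polynomially many samples estimate all their probabilities within $\varphi/2$, with probability at least $3/4$. ∎

Let $Z$ be the set of points of the grid $(\rho/\sqrt m)\mathbb Z^m$ of norm at most $2+\rho/2$, and let $M=|Z|$. Every point of norm at most $2$ is within $\rho/2$ of $Z$. The grid cubes centered at $Z$ lie in a ball of radius $3$, whose volume is at most $(13/\sqrt m)^m$. Hence $M\le(13/\rho)^m$.

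A *cell* is a triple $i=(o,t,z)$, where $o$ is an anchor, $1\le t\le T$, and $z\in Z$. It carries the label of $o$. Each query $x$ has $T$ *own cells* $i_t(x)=(o,t,z)$, where $z$ is a point of $Z$ nearest to $G_t(x-o)/r$.

Each cell $i$ of an anchor $o$ has variables $(u_i,w_i)$ in the convex set
$$\mathcal K=\{(u,w)\in\mathbb R^d\times\mathbb R:|u|^2\le w\le5\}.$$
They describe a prototype at $o+r_ou_i$ with height $r_o\sqrt{w_i-|u_i|^2}$. Its squared distance to a point $x\in\mathbb R^d$ is
$$D_i(x)=|x-o|^2-2r_o\langle u_i,x-o\rangle+r_o^2w_i,$$
which is *affine* in the variables. Let $\Theta$ be the vector of all variables. For a query $x$ and an enemy cell $j$, define
$$\bar D(x)=\frac1T\sum_{t=1}^TD_{i_t(x)}(x),\qquad F_{x,j}(\Theta)=D_j(x)-\lambda\big(\bar D(x)+\tau r^2\big).$$

A minimum is at most an average. So if all the affine functions $F_{x,j}$ are positive, the prototypes have margin $\alpha-\delta$ on $Q$. The next lemma shows that this can be achieved with room to spare. The point is that a failed projection only raises an average slightly. It can never create a dangerous enemy, because every cell receives a prototype of $C$.

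**Lemma 7.** *Let $\mu=\eta\tau/20$. If the maps are reliable, there is a vector $\Theta^*$, with all blocks in $\mathcal K$, such that $F_{x,j}(\Theta^*)\ge\mu|\nabla F_{x,j}|$ for every query $x$ and enemy cell $j$.*

*Proof.* Let $C_o$ consist of the prototypes of $C$ that have the label of $o$ and lie within $2r_o$ of it. By (1), $C_o$ contains $c(x)$ for every query $x$ assigned to $o$. In particular it is nonempty.

For a cell $i=(o,t,z)$, choose $c_i\in C_o$ minimizing $|G_t(c_i-o)-r_oz|$. Set $u_i=(c_i-o)/r_o$ and $w_i=|u_i|^2+\tau\le5$. This defines $\Theta^*$, for which $D_i(x)=|x-c_i|^2+\tau r_o^2$.

Fix a query $x$, and abbreviate $a=a(x)$ and $b=b(x)$. For each own cell $i=i_t(x)=(o,t,z)$ there are two cases.

**Case 1: $G_t$ distorts neither $x-o$ nor any $x-c$ with $c\in C$.** Then $|G_t(x-o)|\le2r$, so $|G_t(x-o)-rz|\le\rho r/2$. By the choice of $c_i$,
$$(1-\eta)|x-c_i|\le|G_t(x-c_i)|\le|G_t(x-c(x))|+\rho r\le(1+\eta)a+\eta b.$$
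Thus $|x-c_i|\le a+4\eta b$, and $|x-c_i|^2\le a^2+12\eta b^2$.

**Case 2: otherwise.** We still have $|x-c_i|\le3r$. This case occurs for at most a fraction $(k+1)\varphi=\tau/9$ of the indices $t$. It therefore contributes at most $\tau r^2$ to the average.

Since $\tau r^2\le\eta b^2$, the two cases give $\bar D(x)+\tau r^2\le a^2+15\eta b^2$. The margin of $C$ gives $\lambda a^2\le(1-\delta/2)b^2$, and $\lambda\le4$. Hence
$$\lambda\big(\bar D(x)+\tau r^2\big)\le(1-64\eta+60\eta)b^2\le(1-\eta)b^2.$$
Let $j$ be an enemy cell, and let $\Delta$ be the value of $D_j(x)$ at $\Theta^*$. As $c_j$ is an enemy prototype of $C$, we have $\Delta\ge b^2$. Therefore $F_{x,j}(\Theta^*)\ge\eta\Delta$.

It remains to bound the gradient. Let $j$ have anchor $o'$ of radius $r'$. We have $\Delta\ge\tau r'^2$ because of the height, and $\Delta\ge b^2\ge\tau r^2$. Also $|x-o'|\le\sqrt\Delta+2r'\le3\sqrt{\Delta/\tau}$. The block of $j$ in the gradient has norm at most $2r'|x-o'|+r'^2\le7\Delta/\tau$. The blocks of the own cells have total norm at most $3\lambda r^2\le12\Delta/\tau$. So $|\nabla F_{x,j}|\le20\Delta/\tau$, and the lemma follows. ∎

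### 2.3 Sampling the Prototypes

The number of cells depends on $d$ through $T$. Sampling removes this dependence. Put $\sigma=\tau/4$ and $L=\lceil(720kM/\sigma^2)^2\rceil$. For each anchor, draw $L$ of its $TM$ cells independently and uniformly. Let $S$ be the set of all cells drawn.

For a query $x$, let $A(x)$ be the minimum of $D_i(x)$ over the sampled cells of its anchor. Call $S$ *good* for $\Theta$ if $A(x)\le\bar D(x)+\tau r^2/2$ for every $x\in Q$.

**Lemma 8.** *For every $\Theta$ with blocks in $\mathcal K$, the sample is good with probability at least $1/2$.*

*Proof.* Fix an anchor. For $|y|\le1$ and a cell $i$ of this anchor, let $E_i(y)=w_i-2\langle u_i,y\rangle$, which lies in $[-1,10]$. For a query $x$ and $y=(x-o)/r$, we have $D_i(x)=r^2(|y|^2+E_i(y))$.

Let $\psi$ equal $1$ on $(-\infty,\sigma]$, equal $0$ on $[2\sigma,\infty)$, and be linear in between. Consider the functions
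$$f_{y,v}(i)=\psi(E_i(y)-v),\qquad|y|\le1,\quad v\in[-1,10].$$
Let $W$ be the supremum, over these functions, of the true mean minus the sample mean. Then $W\ge0$, because $f_{y,10}$ is constant.

The function $\psi$ is $(1/\sigma)$-Lipschitz. Let $i_1,\dots,i_L$ be the sample and $\epsilon_1,\dots,\epsilon_L$ independent random signs. Symmetrization and the contraction inequality [18] give
$$\mathbb E\,W\le\frac{2}{\sigma L}\,\mathbb E\sup_{y,v}\sum_{\ell=1}^L\epsilon_\ell\big(w_{i_\ell}-2\langle u_{i_\ell},y\rangle-v\big)\le\frac{2\,(2\sqrt{5L}+10\sqrt L)}{\sigma L}\le\frac{30}{\sigma\sqrt L}.$$

Now suppose that a query $x$ of this anchor has $A(x)>\bar D(x)+2\sigma r^2$. Let $y=(x-o)/r$, and let $v$ be the average of $E_i(y)$ over the own cells of $x$. The sample mean of $f_{y,v}$ is zero. On the other hand, Markov's inequality applied to $E_i(y)+1$ shows that at least $\sigma T/12$ own cells have $E_i(y)\le v+\sigma$. So the true mean is at least $\sigma/(12M)$, and hence $W\ge\sigma/(12M)$.

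This event has probability at most $360M/(\sigma^2\sqrt L)\le1/(2k)$. A union bound over the anchors completes the proof. ∎

In our applications $\theta\ge\delta^7/900$. Then $m=O(\delta^{-2}\log(2k/\delta))$ and $\log M=O(m\log(2/\delta))$. Since $k\ge2$,
$$|S|\le kL\le k^{O(\delta^{-2}\log^2(2/\delta))}.\tag{4}$$

## 3 Coreset Computation

### 3.1 Hardness Results

We first show that it matters whether prototypes may lie outside $P$. We use the following special case of the Dense versus Random conjecture [4], as formulated in [5].

> For each fixed $0<\beta<1/2$, no randomized polynomial-time algorithm distinguishes, with high probability, $G(N,N^{-1/2})$ from $N$-vertex graphs that have a subgraph with at most $N^\beta$ vertices and average degree at least $N^{\beta/4}$.

**Theorem 9.** *Assume this conjecture. For a two-class training set in Euclidean space, let $k$ be the size of its smallest subset with margin $1/100$. For no constant $t\ge1$ is there a randomized polynomial-time algorithm that finds a consistent subset of size at most $k^t$.*

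*Proof.* Given a graph on $N$ vertices, choose a random coloring $\chi$ of its vertices with 16 colors. The vectors $e_0,f_v,f'_v,g_{v,j},h,h'$ below are orthonormal, and each occurrence of $z$ is a new unit vector orthogonal to all the others. The training set consists of:

* the red *root* $e_0$ and the blue root $0$;
* a red point $V_v=e_0+f_v+f'_v+h$ for each vertex $v$;
* a blue point $E_{vw}=g_{v,\chi(w)}+f_w+h'$ for each ordered pair of adjacent vertices;
* $N$ blue *witnesses* $3f'_v+3g_{v,j}+5z$ of type $(v,j)$, for each vertex $v$ and color $j$;
* $N$ red witnesses $e_0+3f_w+5z$ of type $w$, for each vertex $w$;
* $N$ red witnesses $3h+5z$ of type *start*.

Write $x=x_0e_0+\bar x$ with $\bar x\perp e_0$. The *score* of $y$ at $x$ is
$$|\bar x|^2-|x-y|^2=2\langle\bar x,\bar y\rangle-|\bar y|^2-(x_0-y_0)^2,$$
so closer points have higher scores. The table lists all points $y\ne x$ with score greater than $-1$ at a witness $x$.

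| Type of $x$ | Same label as $x$ | Enemies of $x$ |
|---|---|---|
| $(v,j)$ | $E_{vw}$ with $\chi(w)=j$: score 3; blue root: score 0 | $V_v$: score 2 |
| $w$ | $V_w$: score 3; red root: score 0 | every $E_{vw}$: score 2 |
| start | every $V_v$: score 2 | blue root: score 0 |

At a point that is not a witness, the root of its own label has score $0$. At such a point, every enemy that is not a witness has score at most $-1$.

Let $\beta=1/(5t)$, and consider the two cases of the conjecture.

**Case 1: the graph has a dense subgraph.** It then has a subgraph $H$ with at most $N^\beta$ vertices and minimum degree at least $N^{\beta/4}/2$. With high probability, every vertex of $H$ has neighbors in $H$ of all 16 colors.

Select both roots and the points $V_v$ for $v\in H$. For each $v\in H$ and color $j$, also select one $E_{vw}$ with $w\in H$ and $\chi(w)=j$. At every training point, the best selected point of the same label has nonnegative score, and beats all selected enemies by at least $1$. Since $|\bar x|^2\le43$, the squared distances have ratio at least $44/43>1.01^2$. Hence $k\le2+17N^\beta$, and $k^t<N^{1/4}$ for large $N$.

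**Case 2: the graph is random.** Let $R$ be a consistent subset with $|R|<N$. It misses a witness of every type, so the table gives three implications:

* If $V_v\in R$, then for each color $j$, some $E_{vw}$ with $\chi(w)=j$ is in $R$.
* If $E_{vw}\in R$, then $V_w\in R$.
* If the blue root is in $R$, then some $V_v$ is in $R$.

The set $R$ contains a red point. All red points are within squared distance $35$ of the blue root, while blue witnesses are at squared distance $43$. So $R$ contains the blue root or some $E_{vw}$. It follows that $\{v:V_v\in R\}$ is nonempty and induces a subgraph of minimum degree at least $16$.

For $\ell\le N^{1/4}$, the probability that some $\ell$ vertices span at least $8\ell$ edges is at most $N^\ell(e\ell N^{-1/2}/16)^{8\ell}\le N^{-\ell}$. Thus, with high probability, every consistent subset has more than $N^{1/4}$ points.

Consistency can be checked in polynomial time, so the algorithm would distinguish the two cases. ∎

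The second result applies even when prototypes are unrestricted. An LWE sample [21] is a pair $(\mathbf a,\langle\mathbf a,\mathbf s\rangle+e\bmod q)$. Here $q\in[N^2,2N^2]$ is prime, $\mathbf s\in\mathbb Z_q^N$ is a uniform secret shared by all samples, $\mathbf a$ is uniform, and $e$ is a rounded Gaussian of standard deviation $\sqrt N$. *Subexponential LWE* is the assumption that, for some $0<\nu<1$, no algorithm running in time $2^{N^\nu}$ distinguishes such samples from uniform ones with constant advantage.

**Theorem 10.** *Under subexponential LWE, there is a constant $\nu'>0$ such that no randomized algorithm running in time polynomial in the input size and $1/\alpha$ finds at most $\mathrm{OPT}_\alpha(P)^{\alpha^{-\nu'}}$ consistent prototypes. This holds even if heights are allowed.*

*Proof.* Let $\nu'=\nu/8$, $\alpha=N^{-7}$, $B=\lceil N^{4N^{7\nu'}}\rceil$ and $n=B^2$. Take $n$ samples. For each, draw a random bit $y$ and add $y\lfloor q/2\rfloor$ modulo $q$ to its last coordinate. Regard the result as a point $x\in\{0,\dots,q-1\}^{N+1}$ with label $y$. With high probability the points are distinct and both labels occur.

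**Case 1: LWE samples.** Let $v=(-\mathbf s,1)$, viewed as an integer vector with $1\le|v|^2\le(N+1)q^2$. With high probability all errors are at most $q/10$ in absolute value. Then each $\langle v,x\rangle$ is within $q/8$ of $jq/2$, for an integer $j\equiv y\pmod2$ with $|j|\le2(N+1)q+1$.

For each $j$ in this range, place a prototype with label $j\bmod2$ at $(jq/2)\,v/|v|^2$. For this prototype set $R$,
$$b_R(x)^2-a_R(x)^2\ge\frac{(3q/8)^2-(q/8)^2}{|v|^2}\ge\frac1{8(N+1)},\qquad a_R(x)^2\le2(N+1)q^2.$$
So $R$ has margin $\Omega(N^{-6})$, which exceeds $\alpha$ for large $N$. Hence $\mathrm{OPT}_\alpha(P)\le N^4$, and the algorithm returns at most $B$ consistent prototypes.

**Case 2: uniform samples.** The labels are now uniform and independent of the points. The squared distance from $x$ to a prototype has the form $|x|^2-2\langle c,x\rangle+w$, with $(c,w)\in\mathbb R^{N+2}$.

The classification of the $n$ points by at most $B$ prototypes is thus determined by the prototypes' labels and the signs of at most $nB^2$ linear forms in $B(N+2)$ variables. Counting the faces of this hyperplane arrangement gives $2^{O(BN\log n)}=2^{o(n)}$ possible labelings. With high probability, no $B$ prototypes are consistent.

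Running the algorithm and checking its output distinguishes the cases. This takes time $(nN)^{O(1)}=2^{O(N^{7\nu/8}\log N)}$, which is less than $2^{N^\nu}$ for large $N$. ∎

### 3.2 An Algorithm for Prototypes with Margin

We now solve the system of Section 2.2. Assume that either $Q=P$, or $Q=Q_\varepsilon$ and $\delta=\alpha$. In the second case $\lambda=1$.

Given $\Theta$ and a sample $S$, a *violation* is a query $x$ together with an enemy cell $j\in S$ such that
$$D_j(x)\le\lambda A(x)+\tau r^2/2.$$

**Lemma 11.** *In time polynomial in $n$, $d$, $|S|$ and $\log(1/\tau)$, one can either find a violation or certify that*
$$D_j(x)\ge\lambda A(x)+\tau r^2/4\qquad\text{for all queries }x\text{ and enemy cells }j\in S.\tag{5}$$

*Proof.* For $Q=P$, check all pairs. For $Q=Q_\varepsilon$, fix $p\in P$ with anchor $o$, and an enemy cell $j\in S$. On $K_p$, consider
$$g(x)=D_j(x)-A(x)=\max_i\big(D_j(x)-D_i(x)\big),$$
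where $i$ ranges over the sampled cells of $o$. The quadratic terms cancel, so $g$ is a maximum of affine functions of $x$.

We always have $A(x)\le11r^2$. If $D_j(o)>25r^2$, then $D_j(x)>16r^2$ on $K_p$, and (5) holds there. Otherwise all prototypes involved lie within $5r$ of $o$, so $g$ is $20r$-Lipschitz.

The convex set $K_p$ lies in a ball of radius $r$. It contains the ball around $p$ of radius $s(p)/3$, which is at least $\alpha^4r/75$ by (2). The ellipsoid method [11] therefore finds, within the stated time, a point $x\in K_p$ at which $g$ is within $\tau r^2/4$ of its minimum. If $g(x)\le\tau r^2/2$, we have a violation. Otherwise (5) holds on $K_p$ for this $j$. ∎

**Algorithm 1.** *Input:* the queries, their anchors, and $\alpha,\delta,\theta,k$.

1. Draw $G_1,\dots,G_T$ as in Lemma 6. Set $\Theta\leftarrow0$ and $U\leftarrow\lceil29kTM/\mu^2\rceil$.
2. Repeat at most $8(U+1)$ times:
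   * Draw a fresh sample $S$ and apply Lemma 11.
   * If (5) is certified, return the prototypes of the cells in $S$.
   * Otherwise let $(x,j)$ be the violation. If $F_{x,j}(\Theta)\le0$, add $\mu\nabla F_{x,j}/|\nabla F_{x,j}|$ to $\Theta$, and project each block onto $\mathcal K$.
3. Report failure.

As in learning vector quantization, an update pulls the own prototypes of $x$ toward it and pushes one enemy prototype away. By rotational symmetry, the projection onto $\mathcal K$ is a planar problem, which reduces to a cubic equation.

**Theorem 12.** *Algorithm 1 runs in time polynomial in $n$, $d$, $k$, $M$ and $1/\tau$. Any set it returns has at most $kL$ prototypes, satisfies (5), and has margin $\alpha-\delta$ on $Q$. If $k\ge|C|$, it returns a set with probability at least $1/2$.*

*Proof.* The time and size bounds follow from the choice of parameters. Since $a_S(x)^2\le A(x)$, inequality (5) implies margin $\sqrt\lambda-1=\alpha-\delta$.

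Suppose that the maps are reliable, and take $\Theta^*$ from Lemma 7. At an update, $F_{x,j}(\Theta)\le0$. Since $F_{x,j}$ is affine, the unit vector $\zeta=\nabla F_{x,j}/|\nabla F_{x,j}|$ satisfies $\langle\zeta,\Theta^*-\Theta\rangle\ge\mu$. Therefore
$$|\Theta+\mu\zeta-\Theta^*|^2\le|\Theta-\Theta^*|^2-\mu^2.$$
Projecting onto a convex set that contains $\Theta^*$ does not increase this distance. Initially $|\Theta-\Theta^*|^2\le29kTM$, so there are at most $U$ updates.

If the sample is good and $(x,j)$ is a violation, then
$$D_j(x)\le\lambda\big(\bar D(x)+\tau r^2/2\big)+\tau r^2/2\le\lambda\big(\bar D(x)+\tau r^2\big).$$
So every round with a good sample either returns or updates. By Lemma 8, each round has a good sample with conditional probability at least $1/2$. Without the limit on rounds, their expected number would be at most $2(U+1)$. By Markov's inequality, the algorithm returns within the limit with probability at least $3/4$. Lemma 6 completes the proof. ∎

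*Proof of Theorem 2.* Compute the anchors, and try $k=2,4,8,\dots$ in turn, skipping values smaller than the number of anchors. If $kL\ge n$, return $P$. Otherwise run Algorithm 1 independently $O(\log n)$ times, and return the first set found.

Algorithm 1 is run only when $k,M<n$, so the total time is polynomial in $n$, $d$ and $1/\delta$. Every possible output has margin $\alpha-\delta$. With high probability we stop no later than the first $k\ge\mathrm{OPT}_\alpha(P)$. The size bound then follows from (4). ∎

### 3.3 Removing the Extra Coordinate

Theorem 1 requires prototypes in $\mathbb R^d$ itself. If $d$ is small, a net suffices. If $d$ is large, one direction can be discarded and reused for the heights.

**Lemma 13.** *A subset of $P$ of size at most $k(3/\theta)^d$ that classifies all of $Q$ correctly can be computed in polynomial time.*

*Proof.* For each anchor $o$, greedily choose a maximal set of its assigned training points with pairwise distances greater than $\theta r_o$. By a volume argument, at most $(3/\theta)^d$ points are chosen.

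Let $x\in K_p$. Some chosen point with the label of $p$ is within $|x-p|+\theta r$ of $x$. All enemies in $P$ are at distance at least $s(x)$. By (2) and (3),
$$s(x)-|x-p|\ge\frac{\alpha\,s(x)}{1+\alpha}\ge\frac{\alpha\,s(p)}4\ge\frac{\alpha^5r}{100}>\theta r.\qquad∎$$

**Lemma 14.** *Suppose that $d\ge128\alpha^{-2}\ln(4k^2)$. Let $u$ be a uniformly random unit vector, and let $\Pi$ be the orthogonal projection onto $u^\perp$. With probability at least $3/4$, the set $\Pi C$ has margin $\alpha/12$ on $\Pi Q$, and (1) holds for the projected queries, anchors and prototypes with the same radii and the same $\theta$.*

*Proof.* For a fixed $v$, we have $|\langle u,v\rangle|>\alpha|v|/8$ with probability at most $2e^{-d\alpha^2/128}$ [2]. So with probability at least $3/4$, all pairs $c,c'\in C$ satisfy $|\langle u,c-c'\rangle|\le\alpha|c-c'|/8$.

Take a query $x$. Let $c=c(x)$ and $a=a(x)$, and let $c'$ be any enemy prototype, at distance $b'\ge(1+\alpha)a$ from $x$. Then $b'-a\ge\alpha(b'+a)/3$, and both $|c-c'|$ and $|2x-c-c'|$ are at most $b'+a$. Hence
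$$|\Pi(x-c')|^2-|\Pi(x-c)|^2=b'^2-a^2-\langle u,c-c'\rangle\langle u,2x-c-c'\rangle\ge\Big(\frac\alpha3-\frac\alpha8\Big)(b'+a)^2\ge\frac\alpha5\,b'^2.$$
Since $(1+\alpha/12)^2\le1+\alpha/5$, the projected margin is at least $\alpha/12$.

The projected enemy distance is at least $\alpha b(x)/3$. The proof of Lemma 5 gave $b(x)\ge\alpha^6r/300$, so this is at least $\theta r$. The other two inequalities in (1) survive because $\Pi$ does not increase distances. ∎

*Proof of Theorem 1.* Try $k=2,4,8,\dots$ as in the proof of Theorem 2. There are two cases.

**Case 1: $d<128\alpha^{-2}\ln(4k^2)$.** Return the subset of Lemma 13. Its size is $k^{O(\alpha^{-2}\log(2/\alpha))}$.

**Case 2: $d\ge128\alpha^{-2}\ln(4k^2)$.** Draw $u$, and run Algorithm 1 on the projected queries and anchors in $u^\perp$. Use margin $\alpha/12$, $\delta=\alpha/12$, and $\theta=\alpha^7/900$. Lemma 11 still applies, by minimizing $g(\Pi x)$ over $K_p$. By Lemma 14 and Theorem 12, a trial with $k\ge\mathrm{OPT}_\alpha(Q)$ succeeds with probability at least $1/4$. As before, we make $O(\log n)$ trials, or return $P$ if $kL\ge n$.

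A successful trial gives positions $c_i\in u^\perp$ and heights $h_i$. Their squared distances $D_i(\Pi x)=|\Pi x-c_i|^2+h_i^2$ satisfy (5) with $\lambda=1$. Let $r_{\min}$ and $r_{\max}$ be the extreme anchor radii, so that $h_i^2\le5r_{\max}^2$.

Assume that the origin is a training point. By (3), every query has $|\langle u,x\rangle|\le X$, where $X=2\,\mathrm{diam}(P)/\alpha$. Set $\Lambda=80Xr_{\max}^2/(\tau r_{\min}^2)$, and return the prototypes
$$\tilde c_i=c_i+\sqrt{\Lambda^2+h_i^2}\;u\ \in\ \mathbb R^d.$$
Writing $x_u=\langle u,x\rangle$, we have
$$|x-\tilde c_i|^2=D_i(\Pi x)+(x_u-\Lambda)^2-2x_u\Big(\sqrt{\Lambda^2+h_i^2}-\Lambda\Big).$$
The second term does not depend on $i$. The third has absolute value at most $Xh_i^2/\Lambda\le\tau r_{\min}^2/16$. The gap in (5) is at least $\tau r_{\min}^2/4$, so every query is classified correctly.

In both cases the output is always correct, and the time is polynomial in $n$, $d$ and $1/\alpha$. With high probability we stop at some $k<2\,\mathrm{OPT}_\alpha(Q)$. Then (4) and the bound in Case 1 give the claimed size. ∎

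*Proof of Corollary 3.* Let $R$ be a $(\xi,\varepsilon)$-coreset. If a query $x$ has $(1+\varepsilon)a_P(x)<b_P(x)$, then all its $\varepsilon$-approximate nearest neighbors in $P$ share its label. Consequently $(1+\xi)a_R(x)<b_R(x)$.

Every point of $K_p$ is a limit of such queries along the segment to $p$. By continuity, and because the points of $R$ are distinct, $R$ has margin $\xi$ on $Q_\varepsilon$. Thus $\mathrm{OPT}_\xi(Q_\varepsilon)\le k$.

Apply Theorem 1 with $\alpha=\xi$ and $Q=Q_\varepsilon$. Queries in $Q_\varepsilon$ receive the label of their exact nearest neighbor in $P$. Every other query has $\varepsilon$-approximate nearest neighbors in both classes, so either label is valid. ∎

## References

1. R. I. Arriaga and S. Vempala. An algorithmic theory of learning: Robust concepts and random projection. *Machine Learning*, 2006.
2. K. Ball. An elementary introduction to modern convex geometry. In *Flavors of Geometry*, 1997.
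3. C.-L. Chang. Finding prototypes for nearest neighbor classifiers. *IEEE Transactions on Computers*, 1974.
4. E. Chlamtáč, M. Dinitz and R. Krauthgamer. Everywhere-sparse spanners via dense subgraphs. *FOCS*, 2012.
5. E. Chlamtáč, M. Dinitz and Y. Makarychev. Minimizing the union: Tight approximations for small set bipartite vertex expansion. *SODA*, 2017. arXiv:1611.07866.
6. K. Crammer, R. Gilad-Bachrach, A. Navot and N. Tishby. Margin analysis of the LVQ algorithm. *NIPS*, 2002.
7. A. Flores-Velazco and D. M. Mount. Coresets for the nearest-neighbor rule. *ESA*, 2020. arXiv:2002.06650.
8. L.-A. Gottlieb, E. Kaufman, A. Kontorovich and G. Nivasch. Learning convex polyhedra with margin. arXiv:1805.09719.
9. L.-A. Gottlieb, A. Kontorovich and P. Nisnevitch. Near-optimal sample compression for nearest neighbors. *NIPS*, 2014.
10. L.-A. Gottlieb, T. Sharabi and R. Weiss. Weighted distance nearest neighbor condensing. arXiv:2310.15951.
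11. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
12. P. E. Hart. The condensed nearest neighbor rule. *IEEE Transactions on Information Theory*, 1968.
13. P. Indyk and R. Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. *STOC*, 1998.
14. A. R. Klivans and R. A. Servedio. Learning intersections of halfspaces with a margin. *Journal of Computer and System Sciences*, 2008.
15. A. R. Klivans and A. A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. *Journal of Computer and System Sciences*, 2009.
16. T. Kohonen. *Self-Organizing Maps*. Springer, 1995.
17. A. Mishkin, A. Sahiner and M. Pilanci. Fast convex optimization for two-layer ReLU networks: Equivalent model classes and cone decompositions. arXiv:2202.01331.
18. M. Mohri, A. Rostamizadeh and A. Talwalkar. *Foundations of Machine Learning*, second edition. MIT Press, 2018.
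19. T. S. Motzkin and I. J. Schoenberg. The relaxation method for linear inequalities. *Canadian Journal of Mathematics*, 1954.
20. S. Patel and S. Vempala. Tight bounds for learning polyhedra with a margin. arXiv:2604.14614, 2026.
21. O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *Journal of the ACM*, 2009.
22. I. Triguero, J. Derrac, S. García and F. Herrera. A taxonomy and experimental study on prototype generation for nearest neighbor classification. *IEEE Transactions on Systems, Man, and Cybernetics, Part C*, 2012.
23. G. Wilfong. Nearest neighbor problems. *SoCG*, 1991.
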